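\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\ck}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hk}{\widehat{\mathcal{K}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}

\title[Universal classes and $\mu$-directed colimits]{Universal classes and accessible categories with $\mu$-directed colimits}
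\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among categories whose morphisms are monomorphisms, Lieberman, Rosick\'y and Vasey identified the locally $\mu$-multipresentable ones with universal $\mu$-abstract elementary classes ($\mu$-AECs), and the locally $\mu$-polypresentable ones with $\mu$-AECs admitting intersections. We extend both equivalences to accessible categories that have $\mu$-directed colimits but need not be $\mu$-accessible. For every regular $\mu$, we show that such a category can fail to be equivalent to a $\mu$-AEC. This answers a question of theirs that had been settled only for $\mu=\aleph_0$. We also refute, in ZFC, the eventual categoricity conjecture for general accessible categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shelah's abstract elementary classes (AECs) \cite{sh88} and accessible categories \cite{ar} both describe classes of models without reference to a logic. Lieberman \cite{lieberman} and Beke and Rosick\'y \cite{br} located the former among the latter. Boney, Grossberg, Lieberman, Rosick\'y and Vasey \cite{muaec} then introduced $\mu$-AECs, which are closed only under $\mu$-directed unions. They showed that, as $\mu$ varies, these exhaust the accessible categories whose morphisms are monomorphisms.

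Lieberman, Rosick\'y and Vasey \cite{lrv} obtained two such correspondences for a \emph{fixed} $\mu$. Universal $\mu$-AECs correspond to $\mu$-accessible categories with connected limits, and $\mu$-AECs admitting intersections to those with wide pullbacks (Fact \ref{lrv-fact}). Both results require $\mu$-accessibility, whereas a general $\mu$-AEC is only an accessible category with $\mu$-directed colimits. They asked \cite[5.10]{lrv} whether every accessible category with $\mu$-directed colimits, all of whose morphisms are monomorphisms, is equivalent to a $\mu$-AEC. For $\mu=\aleph_0$ they later gave a negative answer, using Hilbert spaces with injective contractions \cite{hilb}. Chen and Trindade \cite{ct} did the same with isometries. Both categories are $\aleph_1$-accessible, so they leave every uncountable $\mu$ undecided.

In this paper, we first remove $\mu$-accessibility from the two equivalences (Theorem \ref{main}). Consider an accessible category with $\mu$-directed colimits whose morphisms are monomorphisms. It has connected limits exactly when it is a reflective subcategory of a universal $\mu$-AEC. Its lattices of subobjects then decide how much more is true: the category is a retract of a universal $\mu$-AEC exactly when they are $\mu$-continuous, and is equivalent to one exactly when they are $\mu$-algebraic. The same holds for wide pullbacks and classes admitting intersections. The last of the three cases is the theorem of \cite{lrv}, which our proof uses. The method combines the completion in \cite[4.5]{br} with the continuous categories of Johnstone and Joyal \cite{jj}. We also show that $\mu$-continuity characterizes the pullback-full images of universal classes (Theorem \ref{pb-thm}). This extends and corrects \cite[6.6]{lrv}.

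We then answer \cite[5.10]{lrv} negatively for every regular $\mu$ (Theorem \ref{boolean-thm}). The example has all directed colimits and is equivalent to a universal $\mu^+$-AEC, so its index of accessibility is the least possible. The obstruction, as for Hilbert spaces, is that no faithful functor to sets preserves $\mu$-directed colimits. One might hope that this is the only obstruction. We show that it is not, again for every $\mu$ (Theorem \ref{space-thm}).

The last section concerns Shelah's eventual categoricity conjecture. Vasey proved it for universal classes \cite{vasey}, and a recent preprint of OpenAI \cite{openai} gives a proof for all AECs. With size measured by presentability rank, the conjecture makes sense in any accessible category; see \cite[\S6]{br}, \cite[\S1]{lrv} and \cite[Question 1.2]{sizes}. Counterexamples were known for cardinalities of underlying sets \cite{sizes}, but to our knowledge not for ranks. We give one in ZFC (Theorem \ref{categ-thm}). It is an $\aleph_1$-AEC with amalgamation that is categorical in a proper class of successor sizes and has no object in a proper class of other sizes. It also answers negatively the question of Beke and Rosick\'y \cite[\S4]{br} whether every large accessible category has objects of all large sizes.

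Two things are not achieved here. We give no intrinsic description of all $\mu$-AECs for a fixed $\mu$, and we do not decide eventual categoricity for universal $\mu$-AECs with $\mu$ uncountable.

We assume familiarity with accessible categories \cite{ar} and, in Section \ref{sheaf-sec}, with sheaves \cite{mm}. Throughout, $\mu$ is an infinite regular cardinal. Script letters denote categories and boldface letters denote classes of structures. References to \cite{lrv} follow the numbering of the arXiv version.

\section{Accessible categories and their subobjects}

Recall from \cite{muaec} that a \emph{$\mu$-AEC} is a class $\K$ of structures, in a vocabulary $\tau$ with arities below $\mu$, together with a partial order $\le$ (\emph{strong submodel}) refining the substructure relation. Both are invariant under isomorphism, and three axioms hold.
\begin{itemize}
\item \emph{Coherence:} if $M_0\subseteq M_1\le N$ and $M_0\le N$, then $M_0\le M_1$.
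\item \emph{Chain axioms:} the union of a $\mu$-directed $\le$-system lies in $\K$ and is its least upper bound.
\item \emph{LST:} for some $\chi=\chi^{<\mu}\ge|\tau|+\mu$, every subset $A$ of a model lies in a strong submodel of cardinality at most $|A|^{<\mu}+\chi$. The least such $\chi$ is $\LS(\K)$.
\end{itemize}
Morphisms are the isomorphisms onto strong submodels. The class is \emph{universal} if every substructure of a model is a strong submodel. It \emph{admits intersections} if, for $A\subseteq N\in\K$, the intersection $\cl^N(A)$ of all strong submodels of $N$ containing $A$ is a strong submodel.

\begin{defin}
A category is \emph{$\mu$-admissible} if it is accessible, has $\mu$-directed colimits, and all its morphisms are monomorphisms.
\end{defin}

\begin{fact}[{\cite[\S4]{muaec}}]\label{muaec-fact}
Every $\mu$-AEC is $\mu$-admissible, and its $\mu$-directed colimits are given by unions. Every $\mu$-accessible category whose morphisms are monomorphisms is equivalent to a $\mu$-AEC.
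\end{fact}

A $\mu$-accessible category is \emph{locally $\mu$-polypresentable} if it has wide pullbacks. It is \emph{locally $\mu$-multipresentable} if it has equalizers as well, that is, all connected limits. These notions are due to Lamarche and Diers, respectively; see \cite[5.5]{lrv}.

\begin{fact}[{\cite[5.7, 5.9]{lrv}}]\label{lrv-fact}
A category is equivalent to a $\mu$-AEC admitting intersections [a universal $\mu$-AEC] if and only if it is locally $\mu$-polypresentable [locally $\mu$-multipresentable] and all its morphisms are monomorphisms.
\end{fact}

Let $\ck$ be $\mu$-admissible. By \cite[2.11, 2.13]{ar} we may fix a regular $\lambda\ge\mu$ such that $\ck$ is $\lambda$-accessible. We call the $\lambda$-presentable objects \emph{small}. Let $\Sub(M)$ be the poset of subobjects of $M$. Every morphism $M\to N$ represents a subobject of $N$, and we identify $\Sub(M)$ with the elements of $\Sub(N)$ below it.

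\begin{lem}\label{sub-lem}
Let $\ck$ be $\mu$-admissible and $M\in\ck$.
\begin{enumerate}
\item The small subobjects of $M$ form a $\lambda$-directed set with join $M$.
\item $\Sub(M)$ is a set and has $\mu$-directed joins, given by colimits in $\ck$.
\item $\ck$ has wide pullbacks if and only if every $\Sub(M)$ is a complete lattice. In that case, a join of fewer than $\mu$ small subobjects is small.
\end{enumerate}
\end{lem}
\begin{proof}
The colimit of a $\mu$-directed family of subobjects maps to $M$ by a monomorphism, so it is their join. Now $M$ is a $\lambda$-directed colimit of small objects, and each small subobject factors through one of them. This proves (1). It also shows that a subobject is determined by the small subobjects below it, which completes (2).

Wide pullbacks over $M$ are meets in $\Sub(M)$. Finally, let $X$ be the join of fewer than $\mu$ small subobjects. By (1), some small $Y\le X$ lies above all of them, and so $Y=X$.
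\end{proof}

In a complete lattice, write $x\ll y$ if every $\mu$-directed set $D$ with $y\le\bigvee D$ has a member above $x$. The set $\{x : x\ll y\}$ is closed downwards and under joins of fewer than $\mu$ elements. In particular it is $\mu$-directed.

\begin{defin}
A complete lattice is \emph{$\mu$-continuous} if $y=\bigvee\{x: x\ll y\}$ for every $y$. It is \emph{$\mu$-algebraic} if every element is a join of elements $x$ with $x\ll x$.
\end{defin}

Every $\mu$-algebraic lattice is $\mu$-continuous. The next lemma adapts standard arguments about continuous lattices \cite{domains} to arbitrary $\mu$.

\begin{lem}\label{lattice-lem}
Let $Q$ be a $\mu$-continuous lattice.
\begin{enumerate}
\item For $x\le y$, we have $x\ll y$ in $Q$ if and only if $x\ll y$ in $\{z: z\le y\}$.
\item Let $P$ be a poset with $\mu$-directed joins. If $s:P\to Q$ and $r:Q\to P$ preserve $\mu$-directed joins and $rs=\id$, then $P$ is a $\mu$-continuous lattice.
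\item If $\mu$ is uncountable, then $Q$ is $\mu$-algebraic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) One direction is immediate. For the other, apply the definition in $\{z:z\le y\}$ to the set of all $z$ with $z\ll y$ in $Q$. This gives $x\le z\ll y$ for some $z$.

(2) The join of $A\subseteq P$ is $r(\bigvee s[A])$. For $y\in P$ we have $y=\bigvee\{rx : x\ll sy\}$. If $x\ll sy$ and $y\le\bigvee D$ with $D$ $\mu$-directed, then $x\le sd$ for some $d\in D$, and so $rx\le d$. Thus $rx\ll y$.

(3) The set of $w$ such that $w\ll z\ll y$ for some $z$ is $\mu$-directed and has join $y$. Hence $x\ll y$ implies $x\ll z\ll y$ for some $z$. Given $x\ll y$, we can therefore choose $x=x_0\ll x_1\ll\cdots$ with all $x_n\ll y$. Put $z=\bigvee_n x_n$, so that $x\le z\le y$. If $z\le\bigvee D$ with $D$ $\mu$-directed, each $x_n$ is below a member of $D$. As $\mu$ is uncountable, so is $z$. Thus $z\ll z$.
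\end{proof}

We will also need to recognize certain subcategories of $\mu$-AECs.

\begin{lem}\label{full-lem}
Let $\ck$ be $\mu$-admissible, let $\bL$ be a $\mu$-AEC, and let $H:\ck\to\bL$ be full, faithful and preserve $\mu$-directed colimits. Then $\ck$ is equivalent to a $\mu$-AEC.
\end{lem}
\begin{proof}
Let $\K$ consist of the structures isomorphic to some $HM$, ordered as in $\bL$. Then $H$ is an equivalence onto $\K$. Coherence is inherited from $\bL$, and so are the chain axioms, since $H$ preserves $\mu$-directed colimits.

Take $\chi=\chi^{<\mu}\ge\LS(\bL)$ bounding the cardinality of $HX$ for all small $X$. Let $A\subseteq HM$. Each element of $A$ lies in $HX$ for some small $X\le M$. Choose such an $X$ for each element, and enlarge these to a $\mu$-directed set $D$ of at most $|A|^{<\mu}+\chi$ small subobjects. Then $H(\bigvee D)=\bigcup_{X\in D}HX$ witnesses LST.
\end{proof}

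\section{Multi- and polypresentable categories with $\mu$-directed colimits}

Let $\ck$ be $\mu$-admissible with wide pullbacks. We describe concretely the free completion of its small objects under $\mu$-directed colimits, which is used for $\mu=\aleph_0$ in \cite[4.5]{br}.

\begin{defin}
An \emph{ideal} of $M\in\ck$ is a set of small subobjects of $M$ that is closed under joins of fewer than $\mu$ elements (including the empty join) and under small subobjects. The objects of $\hk$ are the pairs $(M,I)$ with $I$ an ideal of $M$ and $\bigvee I=M$. A morphism $(M,I)\to(N,J)$ is a morphism $M\to N$ that carries $I$ into $J$. Let $C:\hk\to\ck$ be the forgetful functor.
\end{defin}

\begin{lem}\label{hat-lem}
The category $\hk$ is locally $\mu$-polypresentable and its morphisms are monomorphisms. If $\ck$ has equalizers, so does $\hk$. The functor $C$ is faithful, preserves $\mu$-directed colimits, and has a full and faithful right adjoint.
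\end{lem}
\begin{proof}
Clearly $C$ is faithful, so all morphisms of $\hk$ are monomorphisms. The colimit of a $\mu$-directed diagram $(M_i,I_i)$ is $(M,\bigcup_iI_i)$, where $M$ is the colimit of the $M_i$.

For $M\in\ck$, let $YM$ be $M$ equipped with all its small subobjects; this is an ideal by Lemma \ref{sub-lem}. Every morphism $M\to N$ is a morphism $(M,I)\to YN$. So $Y$ is a full and faithful right adjoint of $C$.

If $X$ is small, a morphism $YX\to(N,J)$ is just a morphism $X\to N$ representing a member of $J$. By the description of colimits, $YX$ is $\mu$-presentable, and $(M,I)$ is the $\mu$-directed colimit of the $YX$ with $X\in I$. Hence $\hk$ is $\mu$-accessible.

The subobjects of $(N,J)$ are the pairs $(\bigvee I,I)$, for $I\subseteq J$ an ideal, ordered by inclusion of ideals. Intersections of ideals are ideals, so $\hk$ has wide pullbacks.

Finally, suppose $f,g:(M,I)\to(N,J)$ have an equalizer $E\le M$ in $\ck$. The ideal $\{X\in I: X\le E\}$ gives the largest subobject of $(M,I)$ on which $f$ and $g$ agree. This is their equalizer.
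\end{proof}

\begin{lem}\label{alg-lem}
A $\mu$-admissible category is locally $\mu$-polypresentable if and only if every $\Sub(M)$ is a $\mu$-algebraic lattice.
\end{lem}
\begin{proof}
In a locally $\mu$-polypresentable category, every subobject is a join of $\mu$-presentable ones. These satisfy $X\ll X$ by Lemma \ref{sub-lem}(2).

Conversely, assume that every $\Sub(M)$ is $\mu$-algebraic, and let $X\ll X$ in $\Sub(M)$. For any morphism $X\to N$, two applications of Lemma \ref{lattice-lem}(1) give $X\ll X$ in $\Sub(N)$. So if $N$ is a $\mu$-directed colimit, the morphism factors through one of its terms. The factorization is essentially unique because all morphisms are monomorphisms. Thus $X$ is $\mu$-presentable. Such objects are small, so they form a set up to isomorphism, and $M$ is the $\mu$-directed join of such subobjects.
\end{proof}

Say that $\ck$ is a \emph{$\mu$-retract} of $\cL$ if there are functors $S:\ck\to\cL$ and $R:\cL\to\ck$ that preserve $\mu$-directed colimits and satisfy $RS\cong\id$. The following theorem may be read with or without the brackets.

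\begin{thm}\label{main}
Let $\ck$ be a $\mu$-admissible category.
\begin{enumerate}
\item $\ck$ is equivalent to a full reflective subcategory of a $\mu$-AEC admitting intersections [a universal $\mu$-AEC] if and only if every $\Sub(M)$ is a complete lattice [and $\ck$ has equalizers].
\item $\ck$ is a $\mu$-retract of a $\mu$-AEC admitting intersections [a universal $\mu$-AEC] if and only if every $\Sub(M)$ is a $\mu$-continuous lattice [and $\ck$ has equalizers]. In this case $\ck$ is itself equivalent to a $\mu$-AEC.
\item $\ck$ is equivalent to a $\mu$-AEC admitting intersections [a universal $\mu$-AEC] if and only if every $\Sub(M)$ is a $\mu$-algebraic lattice [and $\ck$ has equalizers].
\end{enumerate}
\end{thm}
\begin{proof}
(1) A full reflective subcategory inherits whatever limits the ambient category has. This gives one direction. The other is Lemma \ref{hat-lem}, with Fact \ref{lrv-fact} applied to $\hk$.

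(2) Assume that every $\Sub(M)$ is $\mu$-continuous, and put
\[
WM=(M,\{X\le M : X\text{ is small and }X\ll M\}).
\]
This is an object of $\hk$, because every $X\ll M$ is a join of small subobjects. We claim that
\begin{equation}\label{adj}
\hk(WM,(N,J))=\ck(M,N).
\end{equation}
Indeed, take $M\to N$ and a small $X\ll M$ in $\Sub(M)$. By Lemma \ref{lattice-lem}(1), $X\ll M$ in $\Sub(N)$. Since $J$ is $\mu$-directed with join $N$, it has a member above $X$, and so $X\in J$.

By \eqref{adj}, $W$ is a full and faithful left adjoint of $C$, with $CW=\id$. In particular it preserves colimits. So $\ck$ is a $\mu$-retract of $\hk$, to which Fact \ref{lrv-fact} applies. Lemma \ref{full-lem}, applied to $W$, shows that $\ck$ is equivalent to a $\mu$-AEC.

Conversely, let $S$ and $R$ make $\ck$ a $\mu$-retract of a $\mu$-AEC admitting intersections. They induce maps $s:\Sub(M)\to\Sub(SM)$ and $r:\Sub(SM)\to\Sub(M)$ that preserve $\mu$-directed joins and satisfy $rs=\id$. By Lemmas \ref{alg-lem} and \ref{lattice-lem}(2), $\Sub(M)$ is a $\mu$-continuous lattice.

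Suppose also that the class is universal. Given $f,g:M\to N$, let $E\le SM$ be the equalizer of $Sf$ and $Sg$. Then $f$ and $g$ agree on $rE$. If they agree on $X\le M$, then $sX\le E$, and so $X=rsX\le rE$. Hence $rE$ is their equalizer.

(3) Combine Lemma \ref{alg-lem} with Fact \ref{lrv-fact}.
\end{proof}

Every accessible full reflective subcategory of a $\mu$-AEC is $\mu$-admissible. So part (1) describes exactly the $\mu$-admissible categories with wide pullbacks [connected limits]. Part (2) belongs with the work on continuous categories in \cite{jj,alr}, and for posets and $\mu=\aleph_0$ with Jung's continuous L-domains \cite{jung}. By Lemma \ref{lattice-lem}(3), it merges with part (3) above $\aleph_0$:

\begin{cor}\label{retract-cor}
Let $\mu$ be uncountable. A $\mu$-admissible category that is a $\mu$-retract of a $\mu$-AEC admitting intersections [a universal $\mu$-AEC] is equivalent to such a class.
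\end{cor}

For $\mu=\aleph_0$ the corollary fails, since the interval $[0,1]$ is a continuous lattice that is not algebraic.

\section{More on pullback-full functors}

The next notion comes from \cite[6.5]{lrv}, where $e$ is required to be an identity. We allow an isomorphism so that the notion is invariant under equivalence of categories.

\begin{defin}
A functor $F:\cL\to\ck$ is \emph{pullback-full} if the following holds. Let $f_i:B_i\to D$ be a nonempty family in $\cL$, and let $g_i:A\to FB_i$ be such that $(Ff_i)g_i$ does not depend on $i$. Then there are $A'\in\cL$, an isomorphism $e:FA'\to A$, and morphisms $\bar g_i:A'\to B_i$ with $F\bar g_i=g_ie$.

A \emph{presentation} of $\ck$ by $\cL$ is a faithful, essentially surjective, pullback-full functor $\cL\to\ck$ that preserves $\mu$-directed colimits.
\end{defin}

Presentations compose. Indeed, by faithfulness the morphisms $f_i\bar g_i$ do not depend on $i$, so the $\bar g_i$ can be lifted again.

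The following lemma is one implication of \cite[6.6]{lrv}. We recall the argument.

\begin{lem}\label{skolem-lem}
Every $\mu$-AEC $\bL$ admitting intersections has a presentation by a universal $\mu$-AEC.
\end{lem}
\begin{proof}
After adding a point to every model \cite[2.9]{lrv}, we may assume that no model is empty. Add $\alpha$-ary function symbols $h^\alpha_i$ for $\alpha<\mu$ and $i<\LS(\bL)$. Let $\bL'$ consist of the expansions $M'$ of models $M\in\bL$ such that
\[
\{h_i^\alpha(\bar a): i<\LS(\bL)\}=\cl^M(\bar a)\qquad\text{for all }\alpha<\mu,\ \bar a\in M^\alpha .
\]
Every $M$ has such an expansion. A substructure of $M'$ is a $\mu$-directed union of sets $\cl^M(\bar a)$, so it is a strong submodel of $M$. Conversely, every strong submodel of $M$ is closed under the new functions. Closures are the same in a model and in its strong submodels \cite[2.5]{lrv}. Hence $\bL'$ is closed under substructures and $\mu$-directed unions, and the reduct functor is faithful and preserves those unions. For pullback-fullness, expand $A$ by pulling back the functions of $D$ along the common composite $A\to D$.
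\end{proof}

\begin{thm}\label{pb-thm}
For a $\mu$-admissible category $\ck$, the following are equivalent:
\begin{enumerate}
\item Every $\Sub(M)$ is a $\mu$-continuous lattice.
\item $\ck$ has a presentation by a $\mu$-AEC admitting intersections.
\item $\ck$ has a presentation by a universal $\mu$-AEC.
\end{enumerate}
If $\mu$ is uncountable, they hold if and only if $\ck$ is equivalent to a $\mu$-AEC admitting intersections.
\end{thm}
\begin{proof}
Conditions (2) and (3) are equivalent by Lemma \ref{skolem-lem}. Under (1), the functor $C:\hk\to\ck$ is a presentation: by \eqref{adj} we can take $A'=WA$ and $\bar g_i=g_i$. This gives (2).

Assume (2), with presentation $F$, and let $M\cong FD$. The map $r:\Sub(D)\to\Sub(M)$ induced by $F$ preserves $\mu$-directed joins. Given $A\le M$, apply pullback-fullness to the family of all $B\le D$ with $A\le rB$. By faithfulness, the resulting morphisms $A'\to B\to D$ all coincide. They define a subobject $sA$ of $D$ that lies below every such $B$ and satisfies $rsA=A$. Thus $sA\le B$ if and only if $A\le rB$. Being a left adjoint, $s$ preserves joins. Now (1) follows from Lemmas \ref{alg-lem} and \ref{lattice-lem}(2).

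The last sentence follows from Lemma \ref{lattice-lem}(3) and Theorem \ref{main}(3).
\end{proof}

It is stated in \cite[6.6]{lrv} that a $\mu$-AEC satisfying (2) admits intersections. For $\mu=\aleph_0$ this fails, even up to equivalence.

\begin{example}\label{interval}
Regard each initial segment of $\mathbb{Q}\cap(0,1)$ as a structure, with a unary predicate for each singleton $\{q\}$. Let $\bL$ be the class of their isomorphic copies, and let $\K$ be the subclass given by the segments with no largest element. Ordered by substructure, both are AECs, and $\bL$ admits intersections. Deleting the largest element, when there is one, is a presentation $\bL\to\K$. One can take $A'=A$ and $e=\id$. But $\K$ is equivalent to $[0,1]$, which is not algebraic.

The point is that wide pullbacks in an AEC need not be intersections. This does not affect Fact \ref{lrv-fact}, where the underlying sets can be built from hom-functors, and those preserve wide pullbacks.
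\end{example}

\section{Categories of sheaves}\label{sheaf-sec}

For a frame $H$, let $\Sh_m(H)$ be the category of sheaves on $H$ and their monomorphisms. For a sheaf $M$ and $b\in H$, let $M|b$ be the subsheaf $M\times b$ of $M$. If $(b_j)_{j<\mu}$ is increasing with join $1$, then $M$ is the union of the $M|b_j$.

\begin{lem}\label{sheaf-lem}
Suppose that every subset of $H$ has a subset of cardinality at most $\mu$ with the same join. Then $\Sh_m(H)$ is locally $\mu^+$-multipresentable. It has all directed colimits, and they are computed as in the topos of sheaves.
\end{lem}
\begin{proof}
In a Grothendieck topos, directed colimits commute with finite limits. So a directed diagram of monomorphisms has monic colimit injections, and a cocone of monomorphisms induces a monomorphism. Intersections and equalizers of sheaves give wide pullbacks and equalizers in $\Sh_m(H)$.

Every sheaf is the $\mu^+$-directed union of its subsheaves generated by at most $\mu$ sections, and there is only a set of such sheaves up to isomorphism. To see that they are $\mu^+$-presentable, let $N=\bigcup_iN_i$ be a $\mu^+$-directed union and let $t$ be a section of $N$ over $b$. Let $b_i\le b$ be the largest element over which $t$ belongs to $N_i$. Then $b=\bigvee_ib_i$, so $b=b_i$ for some $i$ by hypothesis. Hence any $\mu$ sections of $N$ lie in a single $N_i$.
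\end{proof}

Both examples below use the idea that an element of a set-valued functor has a support. This idea is taken from Henry \cite{henry}, and is also the basis of \cite{hilb,ct}.

The Boolean algebra in the first example comes from a version of Hechler forcing with finite stems. For $\mu=\aleph_1$, property (2) below implies that its Stone space is covered by nowhere dense closed P-sets. Compact spaces with such a covering go back to Kunen, van Mill and Mills \cite{kvmm}.

\begin{lem}\label{hechler}
There is a complete Boolean algebra $B$, with $0\ne1$, such that:
\begin{enumerate}
\item Every subset of $B$ has a subset of cardinality at most $\mu$ with the same join.
\item If $\mathcal F\subseteq B$ is closed under binary meets and contains a term of every increasing sequence $(b_j)_{j<\mu}$ with join $1$, then $0\in\mathcal F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega$ be the set of functions from $\mu$ to $\mu$. For $g\in\Omega$ and a finite partial function $s$ from $\mu$ to $\mu$, put
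\[
[s,g]=\{x\in\Omega : s\subseteq x\text{ and }x(\alpha)\ge g(\alpha)\text{ for all }\alpha\notin\dom s\}.
\]
If $[s,g]$ meets $[t,h]$, their intersection is $[s\cup t,\max(g,h)]$. So these nonempty sets form a base of a topology. Let $B$ be its algebra of regular open sets.

Two basic sets with the same $s$ meet, so antichains in $B$ have cardinality at most $\mu$. Given a subset of $B$, take a maximal antichain of elements that each lie below one of its members. This antichain has the same join as the subset, and (1) follows.

For $\alpha,\beta,\gamma<\mu$ and $g\in\Omega$, consider
\[
\{x: x(\alpha)<\beta\}\quad\text{and}\quad\{x: x(\alpha)\ge g(\alpha)\text{ for all }\alpha\ge\gamma\}.
\]
Both sets are open, the second because it contains $[\emptyset,x]$ whenever it contains $x$. Let $a(\alpha,\beta)$ and $e(g,\gamma)$ be the interiors of their closures. For fixed $\alpha$, the $a(\alpha,\beta)$ increase with $\beta$ and have join $1$. For fixed $g$, the $e(g,\gamma)$ increase with $\gamma$ and also have join $1$. Indeed, $[s,h]$ contains the function equal to $s$ on $\dom s$ and to $\max(g,h)$ elsewhere, and this function lies in $e(g,\gamma)$ once $\dom s\subseteq\gamma$.

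Let $\mathcal F$ be as in (2). For each $\alpha$, choose $g(\alpha)$ with $a(\alpha,g(\alpha))\in\mathcal F$. Then choose $\gamma$ with $e(g,\gamma)\in\mathcal F$. The elements $a(\gamma,g(\gamma))$ and $e(g,\gamma)$ come from disjoint open sets, so their meet is $0$.
\end{proof}

\begin{thm}\label{boolean-thm}
For every regular $\mu$, there is a locally $\mu^+$-multipresentable category $\ck$, with all directed colimits and all morphisms monomorphisms, that is not equivalent to a $\mu$-AEC. In fact, $\ck$ has distinct parallel morphisms, but every functor $U:\ck\to\Set$ preserving $\mu$-directed colimits identifies all parallel morphisms.
\end{thm}
\begin{proof}
Let $\ck=\Sh_m(B)$, with $B$ as in Lemma \ref{hechler}. Lemma \ref{sheaf-lem} applies, and the two injections $1\to1\sqcup1$ are distinct. Fix $M,N\in\ck$ and $x\in UM$. Let $\mathcal F$ be the set of $b\in B$ such that $Uf(x)=Ug(x)$ whenever $f,g:M\to N$ agree on $M|b$.

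Let $b,b'\in\mathcal F$, and suppose that $f$ and $g$ agree on $M|(b\wedge b')$. We have $M=M|b\sqcup M|\neg b$, and likewise for $N$. So there is a monomorphism $h:M\to N$ equal to $f$ on $M|b$ and to $g$ on $M|\neg b$. It agrees with $g$ on $M|b'$. Hence $Uf(x)=Uh(x)=Ug(x)$, and $b\wedge b'\in\mathcal F$.

If $(b_j)_{j<\mu}$ is increasing with join $1$, then $M$ is the colimit of the $M|b_j$. So $x$ comes from some $U(M|b_j)$, and then $b_j\in\mathcal F$.

By Lemma \ref{hechler}, $0\in\mathcal F$. Any two morphisms agree on $M|0$, so $Uf(x)=Ug(x)$ for all $f,g:M\to N$. On the other hand, the underlying set functor of a $\mu$-AEC is faithful and preserves $\mu$-directed colimits.
\end{proof}

\begin{remark}
By Fact \ref{muaec-fact}, $\mu^+$ cannot be lowered to $\mu$. Every $\Sub(M)$ in this example is a complete Boolean algebra, so distributivity is no substitute for continuity in Theorem \ref{main}(2). By Theorems \ref{pb-thm} and \ref{main}(2), the example has no presentation by a universal $\mu$-AEC, although it has wide pullbacks. This answers negatively the question in the last paragraph of \cite{lrv}.
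\end{remark}

A faithful functor to sets is not enough either. Following \cite{lr}, call $E:\ck\to\Set$ \emph{coherent} if, for all $f:M_0\to N$ and $g:M_1\to N$, every function $h$ with $Ef=(Eg)h$ is in the image of $E$.

\begin{thm}\label{space-thm}
For every regular $\mu$, there is a locally $\mu^+$-multipresentable category $\ck$, with all directed colimits and all morphisms monomorphisms, such that:
\begin{enumerate}
\item Some faithful, coherent functor $\ck\to\Set$ preserves directed colimits and monomorphisms.
\item $\ck$ is not equivalent to a $\mu$-AEC.
\end{enumerate}
\end{thm}
\begin{proof}
Take distinct uniform ultrafilters $u,v$ on $\mu$. Topologize $X=\mu\cup\{\infty\}$ so that the points of $\mu$ are isolated and the neighborhoods of $\infty$ are the sets $A\cup\{\infty\}$ with $A\in u\cap v$. Let $\ck$ be the category of sheaves on $X$ and their monomorphisms. Since $|X|=\mu$, Lemma \ref{sheaf-lem} applies. The disjoint union of the stalks is a functor as in (1).

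Suppose that $\ck$ is equivalent to a $\mu$-AEC, and let $U:\ck\to\Set$ be the resulting underlying set functor. Let $M=1\sqcup1$. Its automorphisms are the maps $\sigma_c$, for $c\subseteq X$ clopen, that exchange the two summands over $c$ and fix them elsewhere. Write $\sigma_cx$ for $(U\sigma_c)(x)$. Let $\mathcal S$ be the family of subsets of $\mu$ of cardinality less than $\mu$. Its members are clopen, by uniformity.

We claim that for each $x\in UM$ there is $S_x\in\mathcal S$ such that $\sigma_cx=x$ for all $c\in\mathcal S$ disjoint from $S_x$. Otherwise, by regularity, we can choose pairwise disjoint $c_i\in\mathcal S$, for $i<\mu$, with $\sigma_{c_i}x\ne x$. Split $\mu$ into three unbounded sets. For one of them, say $J$, the set $\bigcup_{i\in J}c_i$ belongs to neither $u$ nor $v$. The sets
\[
O_j=X\setminus\bigcup\{c_i : i\in J,\ i\ge j\}\qquad(j<\mu)
\]
are then open and increasing, with union $X$. So $x$ comes from some $U(M|O_j)$. But for $i\in J$ with $i\ge j$, the map $\sigma_{c_i}$ is the identity on $M|O_j$, and so it fixes $x$. This contradiction proves the claim.

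Fix $Z\in u\setminus v$. Define $\pi(x)=\sigma_{Z\cap S}\,x$ for any $S\in\mathcal S$ containing $S_x$. By the claim, the choice of $S$ does not matter. Hence, on any set of fewer than $\mu$ elements, $\pi$ agrees with a single $\sigma_{Z\cap S}$. It follows that $\pi$ is an involution. It also follows that $\pi$ is an automorphism of the structure corresponding to $M$, since all symbols have arity less than $\mu$. Automorphisms of models are morphisms of a $\mu$-AEC, so $\pi=U\sigma_c$ for some clopen $c$.

Let $p\in\mu$. As $U$ is faithful, some $x\in UM$ coming from $U(M|\{p\})$ is moved by $\sigma_{\{p\}}$. For any clopen $d$, the map $\sigma_d$ moves this $x$ exactly when $p\in d$. Comparing $d=c$ with $d=Z\cap(S_x\cup\{p\})$, we get that $p\in c$ if and only if $p\in Z$. Thus $c\cap\mu=Z$. However, the trace of a clopen set on $\mu$ belongs to both of $u,v$ or to neither. This is a contradiction.
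\end{proof}

\subsection{Summary}
For a fixed $\mu$ we have the following classes of categories, up to equivalence, each contained in the next:
\begin{enumerate}
\item Universal $\mu$-AECs.
\item $\mu$-AECs admitting intersections.
\item $\mu$-admissible categories whose subobject lattices are $\mu$-continuous.
\item $\mu$-AECs.
\item $\mu$-admissible categories with a faithful functor to $\Set$ preserving $\mu$-directed colimits.
\item $\mu$-admissible categories.
\end{enumerate}
Classes (2) and (3) coincide exactly when $\mu$ is uncountable (Corollary \ref{retract-cor} and Example \ref{interval}). All other inclusions are proper for every $\mu$. A nontrivial group, seen as a one-object category, separates (1) from (2). Infinite sets with injections separate (3) from (4). The last two inclusions are proper by Theorems \ref{space-thm} and \ref{boolean-thm}, even among locally $\mu^+$-multipresentable categories with all directed colimits.

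\section{Eventual categoricity}

The \emph{presentability rank} of an object is the least regular $\theta$ for which it is $\theta$-presentable. Following \cite{sizes}, the \emph{internal size} of the object is $\lambda$ if this rank is $\lambda^+$, and is the rank itself if that is a limit cardinal. A category is \emph{categorical in $\lambda$} if it has exactly one object of internal size $\lambda$, up to isomorphism. The eventual categoricity conjecture would say that an accessible category that is categorical in arbitrarily large cardinals is categorical in all large cardinals. An accessible category is \emph{LS-accessible} \cite[2.4]{br} if it has objects of rank $\lambda^+$ for all large $\lambda$.

In a class admitting intersections, a model that is generated by $\lambda$ elements has internal size at most $\lambda$, for large $\lambda$. We defeat this by attaching to each $\omega$-sequence of elements a set that can be shrunk without changing its isomorphism type.

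\begin{defin}
Let $\kappa$ be an infinite regular cardinal. Take a unary predicate $V$, unary functions $p_n$ for $n<\omega$, and a binary relation $<$. Let $\K_\kappa$ be the class of structures $M$ such that:
\begin{enumerate}
\item Each $p_n$ maps $M$ into $V^M$ and is the identity on $V^M$.
\item For each $\bar v\in(V^M)^\omega$, the \emph{fiber}
\[
T^M_{\bar v}=\{t\in M\setminus V^M : p_n(t)=v_n\text{ for all }n\}
\]
is well-ordered by $<$ in type $\kappa$.
\item The relation $<$ holds only between elements of the same fiber.
\end{enumerate}
Put $M\le N$ if $M$ is a substructure of $N$ and every fiber of $M$ is a final segment of the corresponding fiber of $N$.
\end{defin}

A nonempty final segment of $\kappa$ has order type $\kappa$. So a strong submodel of $N$ is given by a set $V_0\subseteq V^N$ together with a nonempty final segment of each fiber over $V_0^\omega$. Two models $M,N$ are isomorphic exactly when $|V^M|=|V^N|$.

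\begin{lem}
$\K_\kappa$ is an $\aleph_1$-AEC.
\end{lem}
\begin{proof}
The relation $\le$ is a partial order invariant under isomorphism. Coherence holds because, of two nested final segments, the smaller is a final segment of the larger. For LST, given $A\subseteq N$, take $V_0=\{p_n(a): a\in A,\ n<\omega\}$ and the full fibers over $V_0^\omega$. This submodel has cardinality at most $|A|^{\aleph_0}+\kappa^{\aleph_0}$.

Let $M$ be the union of an $\aleph_1$-directed system $(M_i)$, and let $\bar v\in(V^M)^\omega$. Then $\bar v$ lies in some $M_i$. Among the fibers $T^{M_j}_{\bar v}$ with $j\ge i$ there is a largest one. Otherwise we could choose $i\le j_0\le j_1\le\cdots$ with strictly increasing fibers. Their least elements would then form an infinite descending sequence in $M_j$, for $j$ an upper bound of the $j_n$. So each fiber of $M$ is a fiber of some $M_j$, and the chain axioms follow.
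\end{proof}

\begin{lem}\label{rank-lem}
Let $M\in\K_\kappa$ and $\nu=|V^M|$. If $\nu^{\aleph_0}>\kappa$, then $M$ has presentability rank $(\nu^{\aleph_0})^+$. Otherwise its rank is at most $\kappa^+$.
\end{lem}
\begin{proof}
We have $|M|\le\nu^{\aleph_0}+\kappa$. For uncountable regular $\theta$, the $\theta$-directed colimits are unions. So, by coherence, $M$ is $\theta$-presentable whenever $|M|<\theta$. This gives both upper bounds.

Let $\theta$ be regular with $\aleph_1\le\theta\le\nu^{\aleph_0}$, and choose distinct $\bar v_i\in(V^M)^\omega$ for $i<\theta$. Let $M_j$ be obtained from $M$ by deleting the least element of $T^M_{\bar v_i}$ for every $i\ge j$. Then $(M_j)_{j<\theta}$ is an increasing chain of proper strong submodels with union $M$. The identity of $M$ factors through none of them, so $M$ is not $\theta$-presentable.
\end{proof}

\begin{thm}\label{categ-thm}
For every cardinal $\lambda>\kappa$, the isomorphism types of internal size $\lambda$ in $\K_\kappa$ correspond bijectively to the cardinals $\nu$ with $\nu^{\aleph_0}=\lambda$. In particular:
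\begin{enumerate}
\item $\K_\kappa$ is categorical in $(\rho^{\aleph_0})^+$ for every $\rho\ge\kappa$.
\item It has no object of internal size $\lambda$ if $\lambda>\kappa$ has countable cofinality.
\item It has at least two nonisomorphic objects of internal size $\rho^{\aleph_0}$ if $\rho>\kappa$ has countable cofinality.
\end{enumerate}
Thus $\K_\kappa$ is a large accessible category that is not LS-accessible and for which eventual categoricity fails.

Moreover, $\K_{\aleph_0}$ has amalgamation, joint embedding and no maximal models. For uncountable $\kappa$, the category $\K_\kappa$ has equalizers and wide pullbacks of fewer than $\kappa$ morphisms.
\end{thm}
\begin{proof}
The first sentence follows from Lemma \ref{rank-lem}. If $\lambda=(\rho^{\aleph_0})^+$, then $\lambda^{\aleph_0}=\lambda$ by Hausdorff's formula, while $\nu^{\aleph_0}\le\rho^{\aleph_0}<\lambda$ for $\nu<\lambda$. This gives (1). By K\"onig's theorem, an infinite cardinal of the form $\nu^{\aleph_0}$ has uncountable cofinality. This gives (2), and shows that in (3) the solutions $\nu=\rho$ and $\nu=\rho^{\aleph_0}$ are distinct.

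Let $M\le N_1,N_2$ in $\K_{\aleph_0}$, with $N_1\cap N_2=M$. We build an amalgam on $V^{N_1}\cup V^{N_2}$. Over a sequence from $M$, the fibers of $N_1$ and $N_2$ each add finitely many points below the fiber of $M$. Identify, over that fiber, the shorter one with a final segment of the longer. Keep all other fibers of $N_1$ and $N_2$, and put a new copy of $\omega$ over each remaining sequence. Joint embedding follows, since the empty structure is a strong submodel of every model. Every model has a proper extension, obtained by enlarging $V$.

Now let $\kappa$ be uncountable. By regularity, fewer than $\kappa$ nonempty final segments of $\kappa$ have nonempty intersection. So an intersection of fewer than $\kappa$ strong submodels is a strong submodel, and it is their wide pullback.

Finally, given $f,g:M\to N$, let $V_0$ be the subset of $V^M$ on which they agree. They disagree everywhere on fibers that are not over $V_0^\omega$. On a fiber over $V_0^\omega$, they have the form $\beta\mapsto\alpha+\beta$ and $\beta\mapsto\alpha'+\beta$ for some $\alpha,\alpha'<\kappa$. These maps agree on a final segment of $\kappa$, and it is nonempty because it contains $\max(\alpha,\alpha')\cdot\omega$. So the set on which $f$ and $g$ agree is a strong submodel, and it is their equalizer.
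\end{proof}

\begin{remark}
It is shown in \cite{filtrations}, assuming that the singular cardinal hypothesis holds eventually, that a large accessible category has objects of all large regular internal sizes. Some assumption of this kind is needed: if $\rho\ge\kappa$ and $\rho^{\aleph_0}>\rho^+$, then $\K_\kappa$ has no object of internal size $\rho^+$.
\end{remark}

The theorem of \cite{openai}, which we have not used, makes $\aleph_1$ the least $\mu$ for which a $\mu$-AEC can violate eventual categoricity. Theorem \ref{categ-thm} shows that connected limits of any bounded size do not restore the conjecture. Our examples lack arbitrary wide pullbacks, and they also lack colimits of $\omega$-chains. In particular they leave open the case that matches Fact \ref{lrv-fact}:

\begin{question}
Let $\mu$ be uncountable. Does eventual categoricity in internal size hold for universal $\mu$-AECs?
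\end{question}

\begin{thebibliography}{99}

\bibitem{alr} J.~Ad\'amek, F.~W. Lawvere and J.~Rosick\'y, \emph{Continuous categories revisited}, Theory Appl. Categ. \textbf{11} (2003), 252--282.

\bibitem{ar} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem{br} T.~Beke and J.~Rosick\'y, \emph{Abstract elementary classes and accessible categories}, Ann. Pure Appl. Logic \textbf{163} (2012), 2008--2017.

\bibitem{muaec} W.~Boney, R.~Grossberg, M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{$\mu$-abstract elementary classes and other generalizations}, J. Pure Appl. Algebra \textbf{220} (2016), 3048--3066.

\bibitem{ct} R.~Chen and I.~Trindade, \emph{Hilbert spaces admit no finitary discrete imaginaries}, arXiv:2509.11321 (2025).

\bibitem{domains} G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove and D.~S. Scott, \emph{Continuous lattices and domains}, Cambridge University Press, 2003.

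\bibitem{henry} S.~Henry, \emph{An abstract elementary class non-axiomatizable in $L_{(\infty,\kappa)}$}, J. Symb. Log. \textbf{84} (2019); arXiv:1812.00652.

\bibitem{jj} P.~Johnstone and A.~Joyal, \emph{Continuous categories and exponentiable toposes}, J. Pure Appl. Algebra \textbf{25} (1982), 255--296.

\bibitem{jung} A.~Jung, \emph{Cartesian closed categories of domains}, CWI Tract 66, Amsterdam, 1989.

\bibitem{kvmm} K.~Kunen, J.~van Mill and C.~F. Mills, \emph{On nowhere dense closed $P$-sets}, Proc. Amer. Math. Soc. \textbf{78} (1980), 119--123.

\bibitem{lieberman} M.~Lieberman, \emph{Category-theoretic aspects of abstract elementary classes}, Ann. Pure Appl. Logic \textbf{162} (2011), 903--915.

\bibitem{lr} M.~Lieberman and J.~Rosick\'y, \emph{Classification theory for accessible categories}, J. Symb. Log. \textbf{81} (2016), 151--165.

\bibitem{lrv} M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Universal abstract elementary classes and locally multipresentable categories}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1707.09005.

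\bibitem{sizes} M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Internal sizes in $\mu$-abstract elementary classes}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1708.06782.

\bibitem{filtrations} M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Sizes and filtrations in accessible categories}, Israel J. Math. \textbf{238} (2020); arXiv:1902.06777.

\bibitem{hilb} M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Hilbert spaces and $C^*$-algebras are not finitely concrete}, J. Pure Appl. Algebra \textbf{227} (2023); arXiv:1908.10200.

\bibitem{mm} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

\bibitem{openai} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{sh88} S.~Shelah, \emph{Classification of non elementary classes II. Abstract elementary classes}, Lecture Notes in Math. 1292, Springer, 1987, 419--497.

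\bibitem{vasey} S.~Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part II}, Selecta Math. \textbf{23} (2017); arXiv:1602.02633.

\end{thebibliography}

\end{document}
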